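\documentclass[10pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{nota}[theo]{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\scal}[1]{\langle #1 \rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\pr}{\noindent \underline{\bf Proof :} }
\newcommand{\rek}{\noindent \underline{\bf Remark :} }

\begin{document}

\title{Sums of squares formulas : Hurwitz's problem\\ up to nineteen squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
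\maketitle

\begin{center}
{\bf Abstract}
\end{center}

We solve the first open cases of Hurwitz's problem over the complex numbers.
No sums of squares formula of size $[10,11,17]$ or $[10,13,19]$ exists over
any field of characteristic different from two. This determines all the
admissible sizes $[r,s,n]$ with $n \leq 19$ over the fields containing
$\sqrt{-1}$; in particular, $10*11=11*11=12*12=18$ over these fields. We
also show, with the help of quaternionic matrices of rank one, that a product
of two sums of $16$ squares is a sum of $31$ squares of bilinear forms, over
$\C$ and in every odd characteristic.

\medskip

\noindent
{\it AMS mathematical classification\/}: 11E25, 15A63, 17A75.

\begin{center}
{\bf Introduction}
\end{center}

Let $k$ be a field of characteristic different from $2$. A formula of size
$[r,s,n]$ over $k$ is an identity
$$
(x_1^2+\cdots+x_r^2)(y_1^2+\cdots+y_s^2)=z_1^2+\cdots+z_n^2,
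$$
where the $z_i$ are bilinear forms in $x$ and $y$ with coefficients in $k$.
The composition algebras give such formulas with $r=s=n\in\{1,2,4,8\}$. In
1898, Hurwitz \cite{hurwitz} proved that there is no other case with $r=s=n$,
and asked for the least possible $n$ when $r$ and $s$ are given. We denote
this number by $r*_ks$. The standard reference on the subject is
\cite{shapiro}.

The answer is known, and is the same for all fields, when
$\min(r,s)\leq 9$ and when $r=s=10$. It is then given by Hopf's condition,
which Dugger and Isaksen \cite{di} established in all characteristics. The
first case left is $(r,s)=(10,11)$. With integer coefficients, Yiu
\cite{yiu16,yiuz} determined the least $n$ for all $r,s\leq 16$: it is $26$
for $(10,11)$, $(11,11)$ and $(12,12)$, and it is $32$ for $(16,16)$. The last
case is the classical $16$-square problem, for which Lam and Yiu
\cite{lamyiu} obtained the bound $16*_\R16\geq 29$. Adem \cite{adem} had
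predicted the values $26$ for $r=s=11,12$ and $32$ for $r=s=14,15,16$.

Recently, Zhang and Zhu \cite{zz} found a formula of size $[12,12,18]$ over
the fields containing $\sqrt{-1}$. There is no real formula of size
$[12,12,20]$ by \cite{yiu86}, so this disproved Shapiro's conjecture that
$r*_ks$ is independent of $k$. It left open the values of $r*_\C s$. The
difficulty is that the lower bounds valid over $\C$ come from real
nonsingular bilinear maps or from their algebraic counterparts
\cite{di,di2,xie}. Since there is a nonsingular bilinear map
$\R^{12}\times\R^{12}\rightarrow\R^{17}$ (see \cite{zz}), such maps give no
obstruction to the sizes $[10,11,17]$ and $[12,12,17]$. The finer real
arguments of \cite{yiu86,lamyiu} use positivity.

\medskip

Our approach is to study a formula at an isotropic vector, which plays the
role of a zero divisor in a split composition algebra. We prove in this way
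that the sizes $[10,11,17]$ and $[10,13,19]$ occur over no field (theorem
\ref{th_non}). If $-1$ is a square in $k$, it follows that
$$
10*_k11=10*_k12=11*_k11=11*_k12=12*_k12=18,
$$
and Hurwitz's problem is solved for all $n\leq 19$ (theorem \ref{th_liste}).
For $n\leq 17$ the solution holds over every field, so the counterexample of
Zhang and Zhu has the least possible $n$.

In the other direction, we obtain a series of formulas of sizes
$[4m,4m,2m^2-m+3]$ from the Veronese map of the quaternionic projective
space. The term $m=3$ has the size found in \cite{zz}. The term $m=4$ has size
$[16,16,31]$ and exists over $\C$ and over all fields of odd characteristic
(theorem \ref{th_31}). Over these fields, the answer to the $16$-square
problem is therefore not $32$, and Adem's prediction fails for $r=s=14,15,16$.
We do not determine $16*_\C16$. For the asymptotic question, which is of a
different nature, see \cite{hrubes}.

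\medskip

The first section fixes the notation and recalls the known cases. The second
one gives the quaternionic formulas. In the third section, we attach to a
formula with $r=10$ a linear family of alternating forms, which we call a skew
system. The fourth section shows that small skew systems do not exist, and the
fifth one draws the consequences for Hurwitz's problem.

\tableofcontents

\section{Background on sums of squares formulas}

Throughout, the characteristic of $k$ is not $2$. A quadratic space is a
finite dimensional vector space with a nondegenerate symmetric bilinear form
$\scal{.,.}$, and we set $q(x)=\scal{x,x}$. A vector $x$ is isotropic if
$q(x)=0$. The space $k^n$ carries the sum of $n$ squares.

A formula of size $[r,s,n]$ is thus a bilinear map $f:X\times Y\rightarrow Z$,
with $X=k^r$, $Y=k^s$ and $Z=k^n$, such that $q(f(x,y))=q(x)q(y)$
identically. Polarizing in both variables, we get
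\begin{equation}
\scal{f(x,y),f(x',y')}+\scal{f(x,y'),f(x',y)}=2\scal{x,x'}\scal{y,y'}.
\label{polar}
\end{equation}
When such a map exists, we call $[r,s,n]$ admissible over $k$. A size remains
admissible if we exchange $r$ and $s$, decrease one of them, increase $n$, or
extend the field.

\begin{nota}
Let $r\circ s$ denote the least integer $n$ such that $(a+b)^n=0$ in the ring
$\mathbb{F}_2[a,b]/(a^r,b^s)$.
\end{nota}

\begin{prop}
We have $r*_ks\geq r\circ s$. Equality holds if $\min(r,s)\leq 9$. It also
holds if $r=s=10$, and the common value is then $16$.
\label{connu}
\end{prop}
\pr
The inequality is the main theorem of \cite{di}. The formulas which reach it
have integer coefficients and are classical \cite[chapters 12 and 13]{shapiro}.
One of them has size $[10,10,16]$; the others are obtained as follows. Let
$r\leq 9$ and $r\leq s$, and let $d$ be the least power of $2$ such that
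$d\geq r$. There is a Hurwitz--Radon formula of size $[r,d,d]$. If $s\leq d$,
then $r\circ s=d$ and we restrict this formula. If $s>d$, then
$r\circ s=d+r\circ(s-d)$, and we add to it a formula of size
$[r,s-d,r\circ(s-d)]$, given by induction on $r+s$.
\qed

\section{Formulas given by the quaternionic Veronese map}

\subsection{Polarization of the rank one equations}

Let $\HH_k$ be the algebra of Hamilton's quaternions over $k$. Its norm
$q(a)=a\overline a$ is a sum of four squares. We write $\re a$ for the
coefficient of $1$ in $a$, and $\im a=a-\re a$. Recall that
$\scal{a,b}=\re(a\overline b)$ and $\re(ab)=\re(ba)$.

For $x=(x_1,\ldots,x_m)\in\HH_k^m$, consider the Hermitian matrix
$\nu(x)=(x_i\overline{x_j})$. This is the generalized Veronese map, whose
image consists of the matrices of Jordan rank one (see \cite{zak,chaput}). We
only need the equations $a_{ii}a_{jj}=q(a_{ij})$ of this image, which express
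that the norm is multiplicative.

\begin{prop}
Let $x,y\in\HH_k^m$ and $p_i=\scal{x_i,y_i}$. Then
$$
q(x)q(y)=\sum_{i<j}q(x_i\overline{y_j}+y_i\overline{x_j})
+q\Big(\im\sum_i\overline{x_i}y_i\Big)+D_m(p),
$$
where $D_m(p)=\sum_ip_i^2-2\sum_{i<j}p_ip_j$.
\label{identite}
\end{prop}
\pr
On Hermitian matrices $A=(a_{ij})$, consider the quadratic form
$$
S(A)=\sum_{i<j}\big(a_{ii}a_{jj}-q(a_{ij})\big)
=\frac12\Big((\tr A)^2-\sum_{i,j}q(a_{ij})\Big).
$$
It vanishes on the image of $\nu$. We have
$\nu(x+\lambda y)=\nu(x)+\lambda M+\lambda^2\nu(y)$, where
$M=(x_i\overline{y_j}+y_i\overline{x_j})$. The coefficient of $\lambda^2$ in
$S(\nu(x+\lambda y))$ is zero, which reads
$$
S(M)+q(x)q(y)-\sum_{i,j}\scal{x_i\overline{x_j},y_i\overline{y_j}}=0.
$$
Set $c=\sum_i\overline{x_i}y_i$. The last sum equals
$$
\sum_{i,j}\re(x_i\overline{x_j}\,y_j\overline{y_i})
=\sum_{i,j}\re(\overline{y_i}x_i\,\overline{x_j}y_j)=q(c).
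$$
Hence $q(x)q(y)=q(c)-S(M)$. Since $\re c=\sum_ip_i$ and the diagonal entries
of $M$ are the $2p_i$, the proposition follows.
\qed

\subsection{Twelve and sixteen squares}

\begin{theo}
Let $k$ be a field of characteristic different from $2$.
\begin{enumerate}
\item If $k$ is algebraically closed, then $[4m,4m,2m^2-m+3]$ is admissible
for all $m\geq 1$.
\item {\rm (Zhang and Zhu)} If $-1$ is a square in $k$, then $[12,12,18]$ is
admissible.
\item If $-1$ is a sum of two squares in $k$, then $[16,16,31]$ is admissible.
This applies to $\C$ and to all fields of odd characteristic.
\end{enumerate}
\label{th_31}
\end{theo}
\pr
The first two terms in proposition \ref{identite} provide $4\binom m2+3$
squares of bilinear forms. Over an algebraically closed field, $D_m$ is a sum
of at most $m$ squares of linear forms in the $p_i$, whence (1). For (2), use
$$
D_3=(p_1-p_2-p_3)^2+(p_2-p_3)^2-(p_2+p_3)^2.
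$$
For (3), set $A=p_1+p_2$ and $B=p_3+p_4$. Then
$$
D_4=(p_1-p_2)^2+(p_3-p_4)^2+(A-B/2)^2-(A+B/2)^2.
$$
So, over any $k$, there are bilinear forms $z_i$ on $k^{16}\times k^{16}$
such that
$$
q(x)q(y)=z_1^2+\cdots+z_{30}^2-z_{31}^2.
$$
Assume that $-1=a^2+b^2$. Then $-(z^2+z'^2)=(az+bz')^2+(bz-az')^2$. Applying
this to the first $30$ forms, taken in pairs, we write $-q(x)q(y)$ as a sum of
$31$ squares of bilinear forms. Applying it to the coordinates of $x$, we find
a linear map $g$ such that $q(gx)=-q(x)$. It remains to substitute $gx$ for
$x$. Finally, $-1$ is a sum of two squares in every finite field.
\qed

\medskip

\rek
The formula of \cite{zz} is given by a $3\times3$ array of quaternionic
blocks, whose diagonal involves three vectors with an indefinite Gram matrix.
Proposition \ref{identite} has the same shape when $m=3$, and may be viewed as
an intrinsic version of their construction, extended to all $m$.

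\section{A formula at an isotropic vector}

In this section and the next one, $k$ is algebraically closed. A property
holds for a general point of a variety if it holds on a dense open subset.

\subsection{Following a kernel along a quadric}

The next lemma is the usual differentiation argument for spaces of matrices of
bounded rank (see for instance \cite{eh}), carried to the second order.

\begin{lemm}
Let $X$ be a quadratic space and let $A_x$ be a linear map depending linearly
on $x\in X$. Let $x\neq0$ be an isotropic vector at which the rank of $A_x$ is
maximal among isotropic vectors. Let $x^*$ be isotropic with
$\scal{x,x^*}=1$, and let $u$ be orthogonal to $x$ and $x^*$. For each
$e\in\ker A_x$, there are vectors $e_1,e_2$ such that
$$
A_xe_1+A_ue=0\quad\mbox{and}\quad A_xe_2+A_ue_1=\tfrac12q(u)A_{x^*}e.
$$
\label{relever}
\end{lemm}
\pr
The vector $x(\lambda)=x+\lambda u-\frac12\lambda^2q(u)x^*$ is isotropic for
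all $\lambda$. Thus the matrix $A_{x(\lambda)}$ has the same rank over
$k((\lambda))$ as modulo $\lambda$. Its nonzero elementary divisors over
$k[[\lambda]]$ are therefore units, and $e$ lifts to an element
$e+\lambda e_1+\lambda^2e_2+\cdots$ of its kernel. The two equations are the
coefficients of $\lambda$ and $\lambda^2$.
\qed

\subsection{Skew systems}

From now on, $V$ is a quadratic space of dimension $8$ and $Q\subset V$ is the
irreducible cone $\{q=0\}$.

\begin{defi}
A skew system of type $(\kappa,h)$ consists of a vector space $W$ of dimension
$h$, a subspace $E\subset W^*$ of dimension $\kappa$, alternating forms
$\tau_u$ on $W$ and linear maps $\theta_u:E\rightarrow W$, both depending
linearly on $u\in V$, such that
\begin{equation}
\tau_u(\theta_ue,w)=q(u)\,e(w)\qquad\mbox{for all }u\in V,\ e\in E,\ w\in W.
\label{systeme}
\end{equation}
\end{defi}

We may replace $E$ by any of its subspaces. We may also add to $W$ a summand
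which lies in the kernel of all the $\tau_u$ and of all the elements of $E$.
So a system of type $(\kappa,h)$ yields systems of all the types
$(\kappa',h')$ with $\kappa'\leq\kappa$ and $h'\geq h$.

\begin{prop}
If $[10,s,n]$ is admissible over $k$, then there is a skew system of type
$(s-h,h)$ for some integer $h\leq n/2$.
\label{reduction}
\end{prop}
\pr
Let $f:X\times Y\rightarrow Z$ be a formula of this size. Among the nonzero
isotropic vectors $x\in X$, choose one for which the rank $h$ of $f(x,.)$ is
maximal. By (\ref{polar}), the subspace $f(x,Y)$ of $Z$ is totally isotropic,
so $h\leq n/2$. Let $x^*$ be isotropic with $\scal{x,x^*}=1$, and let $V$ be
the orthogonal of $x$ and $x^*$, which has dimension $8$. Set
$$
E=\ker f(x,.)\quad\mbox{and}\quad W=Y/E.
$$
For $e\in E$ and $y\in Y$, equation (\ref{polar}) gives
\begin{equation}
\scal{f(x^*,e),f(x,y)}=2\scal{e,y}.
\label{accouplement}
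\end{equation}
Taking $y\in E$, we see that $E$ is totally isotropic. Hence
$e\mapsto\scal{e,.}$ embeds $E$ in $W^*$.

For $u\in V$, define $\tau_u(y,y')=\scal{f(u,y),f(x,y')}$. This form is
alternating by (\ref{polar}), because $\scal{u,x}=0$. It vanishes when
$y'\in E$, so it descends to $W$.

By lemma \ref{relever}, for $e\in E$ there are $e_1,e_2\in Y$ such that
$$
f(x,e_1)=-f(u,e)\quad\mbox{and}\quad
f(x,e_2)+f(u,e_1)=\tfrac12q(u)f(x^*,e).
$$
The first equation determines the class of $e_1$ in $W$ and shows that it is
bilinear in $(u,e)$. We call this class $\theta_ue$. Now take the scalar
product of the second equation with $f(x,y)$. The first term disappears since
$f(x,Y)$ is totally isotropic, and (\ref{accouplement}) gives
$\tau_u(\theta_ue,y)=q(u)\scal{e,y}$.
\qed

\section{Nonexistence of small skew systems}

The goal of this section is the following result.

\begin{prop}
There is no skew system of type $(3,8)$, and none of type $(4,9)$.
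\label{petits}
\end{prop}

The proof rests on two auxiliary families of forms.

\begin{nota}
Given a skew system, let $W_0\subset W$ be the annihilator of $E$, and let
$\sigma_u$ be the restriction of $\tau_u$ to $W_0$. For $e,e'\in E$, set
$t_u(e,e')=e(\theta_ue')$. We write $\rk\tau$, $\rk\sigma$ and $\rk t$ for the
ranks of these forms at a general $u\in V$.
\end{nota}

By (\ref{systeme}), we have $q(u)t_u(e,e')=\tau_u(\theta_ue,\theta_ue')$, so
$t_u$ is an alternating form on $E$. Moreover,
\begin{equation}
\rk\sigma=\rk\tau-2\kappa+\rk t.
\label{rangs}
\end{equation}
Indeed, let $u\in V$ be general. By (\ref{systeme}), the map $\theta_u$ embeds
$E$ in the symplectic space $W/\ker\tau_u$, and the orthogonal of its image is
$W_0/\ker\tau_u$. The latter space has dimension $\rk\tau-\kappa$. Its radical
is the image of $\{e:\theta_ue\in W_0\}=\ker t_u$, which has dimension
$\kappa-\rk t$.

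\subsection{The maps $\theta_u$ on the quadric}

\begin{lemm}
Let $\alpha_u:F\rightarrow G$ and $\beta_u:G\rightarrow F$ depend linearly on
$u\in V$ and satisfy $\beta_u\alpha_u=q(u)\mathrm{Id}_F$, with $\dim F=3$.
Then $\alpha_u$ is injective for general $u\in Q$, and $\dim G\geq6$.
\label{injectif}
\end{lemm}
\pr
Let $u\neq0$ be a point of $Q$ where the rank of $\alpha_u$ is maximal, and
assume that $\alpha_ue=0$ with $e\neq0$. By the first equation of lemma
\ref{relever}, the linear map $v\mapsto\alpha_ve$ sends $u^\perp$ into the
image of $\alpha_u$. As $\dim u^\perp=7$ and $\rk\alpha_u\leq2$, its kernel
has dimension at least $5$. But $\alpha_ve=0$ implies $q(v)e=0$, so this
kernel is totally isotropic. This is impossible in dimension $8$.

The same argument applied to the transposed maps shows that $\beta_u$ is
surjective for general $u\in Q$. Since $\beta_u\alpha_u=0$ there, we get
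$\dim G\geq 6$.
\qed

\begin{coro}
Consider a skew system with $\kappa\geq3$.
\begin{enumerate}
\item If $F\subset E$ is a fixed subspace of dimension $3$, then $\theta_u$ is
injective on $F$ for general $u\in Q$.
\item If $t_u=0$ for all $u$, then $\dim W_0\geq6$.
\end{enumerate}
\label{consequences}
\end{coro}
\pr
Choose a projection $\pi:W^*\rightarrow F$. Apply the lemma to the restriction
$\alpha_u$ of $\theta_u$ and to $\beta_u(w)=\pi(\tau_u(w,.))$. We take $G=W$
for (1). In (2), $\theta_u(E)\subset W_0$, so we may take $G=W_0$.
\qed

\subsection{A lower bound for the rank of $\sigma$}

We use the following identity, valid for an alternating form $\omega$ of rank
at most $2$. It is checked by writing $\omega=\varphi\wedge\psi$:
\begin{equation}
\omega(a,.)\wedge\omega(b,.)=\omega(a,b)\,\omega.
\label{decomposable}
\end{equation}

\begin{lemm}
Consider a skew system such that $t$ is not identically zero. Assume that a
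subspace $E_0$ of codimension $3$ in $E$ lies in the kernel of all the $t_u$.
Then $\rk\sigma\geq4$.
\label{rang4}
\end{lemm}
\pr
Assume on the contrary that all the $\sigma_u$ have rank at most $2$. Choose a
basis $e_1,\ldots,e_\kappa$ of $E$ with $e_i\in E_0$ for $i>3$, and vectors
$w_j\in W$ such that $e_i(w_j)=\delta_{ij}$. For $i,j\leq 3$, set
$$
t_{ij}(u)=t_u(e_i,e_j),\qquad
T_u=\sum_{i<j\leq 3}t_{ij}(u)\,w_i\wedge w_j,\qquad
\beta_i(u)=\tau_u(w_i,.)|_{W_0}\in W_0^*.
$$
We first establish the polynomial identity
\begin{equation}
\sum_{i<j\leq3}t_{ij}(u)\,\beta_i(u)\wedge\beta_j(u)
=\big(\tau_u(T_u)-q(u)\big)\,\sigma_u.
\label{cle}
\end{equation}

We drop $u$ from the notation. For $e\in E$, we have $\theta e=a+b$, with
$a=\sum_{i\leq3}t(e_i,e)w_i$ and $b\in W_0$. Decompose $\theta e'=a'+b'$ in
the same way. As $t$ has rank at most $2$, (\ref{decomposable}) gives
$a\wedge a'=t(e,e')T$. Using (\ref{systeme}), together with
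$e(a')=t(e,e')=-e'(a)$, we find
\begin{align*}
\sigma(b,b')&=\tau(\theta e-a,\theta e'-a')\\
&=q\,t(e,e')-q\,e(a')+q\,e'(a)+\tau(a,a')\\
&=t(e,e')\big(\tau(T)-q\big).
\end{align*}
On the other hand, $\tau(\theta e,.)$ vanishes on $W_0$, so
$\sigma(b,.)=-\tau(a,.)|_{W_0}$. It follows that
$$
\sigma(b,.)\wedge\sigma(b',.)=t(e,e')\sum_{i<j\leq3}t_{ij}\,\beta_i\wedge\beta_j.
$$
We now apply (\ref{decomposable}) to $\sigma$. For suitable $e$ and $e'$, the
linear form $u\mapsto t_u(e,e')$ is not zero, and dividing by it gives
(\ref{cle}).

\medskip

Let $N=\{u\in V:t_u=0\}$. Its codimension $d$ is $1$, $2$ or $3$, and
\begin{equation}
\rk(q|_N)\geq8-2d\geq2.
\label{restriction}
\end{equation}
On $N$, equation (\ref{cle}) reads $q(u)\sigma_u=0$, so $\sigma_u=0$ for all
$u\in N$. Substitute $u+\lambda v$ for $u$ in (\ref{cle}), with $u\in N$ and
$v\in V$. The coefficient of $\lambda$ gives
\begin{equation}
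\sum_{i<j\leq3}t_{ij}(v)\,\beta_i(u)\wedge\beta_j(u)=-q(u)\,\sigma_v.
\label{ordre1}
\end{equation}
Note also that for $u\in N$ we have $\theta_ue_j\in W_0$ and
$\beta_i(u)(\theta_ue_j)=-q(u)\delta_{ij}$. So $\beta_1(u)$, $\beta_2(u)$ and
$\beta_3(u)$ are independent when $u\in N$ is not isotropic.

The $T_v$ span a subspace of dimension $d$ in the second exterior power of a
space of dimension $3$. After a change of the basis $e_1,e_2,e_3$ and the dual
change of $w_1,w_2,w_3$, this subspace is spanned by the first $d$ of the
bivectors $w_1\wedge w_2$, $w_1\wedge w_3$, $w_2\wedge w_3$. For each of these
$d$ pairs $(i,j)$, equation (\ref{ordre1}) provides a constant nonzero form
$\sigma_{ij}\in\Lambda^2W_0^*$ such that
\begin{equation}
\beta_i\wedge\beta_j=q\,\sigma_{ij}\quad\mbox{on }N.
\label{mineurs}
\end{equation}
Looking at a nonzero coordinate of $\sigma_{12}$, we see that $q|_N$ is a
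$2\times2$ determinant of linear forms. Its rank is then at most $4$, so
$d\geq2$ by (\ref{restriction}).

By (\ref{mineurs}), the plane spanned by $\beta_1(u)$ and $\beta_2(u)$ does
not depend on the nonisotropic vector $u\in N$. Neither does the plane spanned
by $\beta_1(u)$ and $\beta_3(u)$. These two planes meet along the line spanned
by $\beta_1(u)$. Hence $\beta_1=\ell_1\varphi_1$ on $N$, where $\varphi_1$ is
a constant vector and $\ell_1$ is a linear form. Then $\ell_1$ divides $q|_N$,
which has thus rank at most $2$, and $d=3$ by (\ref{restriction}).

We can now repeat the argument for the other indices:
$\beta_i=\ell_i\varphi_i$ on $N$ for $i=1,2,3$. By (\ref{mineurs}), the
products $\ell_1\ell_2$, $\ell_1\ell_3$ and $\ell_2\ell_3$ are all nonzero
multiples of $q|_N$. So the $\ell_i$ are proportional and $q|_N$ has rank $1$.
This contradicts (\ref{restriction}).
\qed

\subsection{Families of rank eight}

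The next lemma ends with the classical argument of Hurwitz on anticommuting
matrices.

\begin{lemm}
Let $\tau_u$ be an alternating form on a space $W$ of dimension $8$ or $9$,
depending linearly on $u\in V$. If $\tau_u$ has rank $8$ for general $u\in V$,
then it has rank at least $6$ for general $u\in Q$.
\label{rang8}
\end{lemm}
\pr
Assume that $\tau_u$ has rank at most $4$ for all $u\in Q$, and choose a basis
of $W$. Each principal $8\times8$ submatrix of $\tau_u$ has corank at least
$4$ modulo $q$. Working in the discrete valuation ring of $V$ along $Q$, we
see that its determinant is divisible by $q^4$. Its Pfaffian, which is a
quartic, is therefore a constant multiple of $q^2$.

If $\dim W=9$, these Pfaffians are, up to sign, the coordinates of a vector
spanning $\ker\tau_u$ for general $u$. This kernel is thus a fixed line, and
we may divide by it. So we assume that $\dim W=8$ and $\Pf\tau_u=c\,q(u)^2$,
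with $c\neq0$.

View $\tau_u$ as the map $w\mapsto\tau_u(w,.)$ from $W$ to $W^*$. The entries
of $\Pf(\tau_u)\,\tau_u^{-1}$ are, up to sign, the $6\times6$ Pfaffians of
$\tau_u$. These cubics vanish on $Q$, so they are divisible by $q$. Hence
$\tau'_u=q(u)\tau_u^{-1}$ depends linearly on $u$.

Let $u_0,\ldots,u_7$ be an orthonormal basis of $V$, and write
$\tau_i,\tau_i'$ for $\tau_{u_i},\tau'_{u_i}$. We have
$\tau'_i\tau_j+\tau'_j\tau_i=2\delta_{ij}$. For $1\leq i\leq7$, set
$J_i=\tau_0^{-1}\tau_i$. Then $\tau_i'=-J_i\tau_0^{-1}$, and so
$$
J_iJ_j+J_jJ_i=-2\delta_{ij}.
$$
The Clifford algebra on seven generators is $M_8(k)\times M_8(k)$, so $W$ is a
simple module over it. The central element $P=J_1\cdots J_7$ is therefore a
nonzero scalar. Since $\tau_0(J_iw,w')=\tau_i(w,w')$ is alternating, each
$J_i$ is self-adjoint for the symplectic form $\tau_0$. The adjoint of $P$ is
then $J_7\cdots J_1=(-1)^{21}P=-P$. As a scalar is self-adjoint, this is a
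contradiction.
\qed

\medskip

\noindent
\underline{\bf Proof of proposition \ref{petits} :}
Consider a skew system of type $(\kappa,\kappa+5)$, with $\kappa=3$ or $4$. We
have $\dim W_0=5$, so $t$ is not identically zero by corollary
\ref{consequences}(2). Choose a subspace $E'\subset E$ of dimension $3$ on
which $t$ is not identically zero. For the system obtained by replacing $E$
with $E'$, formula (\ref{rangs}) reads $\rk\sigma=\rk\tau-4$, and lemma
\ref{rang4} applies with $E_0=0$. Since $\dim W\leq 9$, we obtain
$$
\rk\tau=8.
$$

We come back to $E$. By lemma \ref{rang8}, the kernel of $\tau_u$ has
dimension at most $\kappa-1$ for general $u\in Q$. This kernel contains
$\theta_u(E)$ by (\ref{systeme}). Hence $\theta_u$ is not injective for
general $u\in Q$. If $\kappa=3$, this contradicts corollary
\ref{consequences}(1).

Let $\kappa=4$. As $\ker\theta_u\subset\ker t_u$, the quadratic form
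$u\mapsto\Pf t_u$ vanishes on $Q$. It has rank at most $6$, whereas $q$ has
rank $8$, so it is zero. The $t_u$ thus form a linear subspace of
$\Lambda^2E^*$ contained in the Pl\"ucker quadric. Such a subspace lies in one
of the maximal linear subspaces of this quadric, which are of two kinds.

\begin{itemize}
\item
There is a nonzero $\varphi\in E^*$ such that $t_u\in\varphi\wedge E^*$ for
all $u$. For general $u\in Q$ we have $t_u\neq0$, and so
$$
0\neq\ker\theta_u\subset\ker t_u\subset\ker\varphi.
$$
This contradicts corollary \ref{consequences}(1), applied to $F=\ker\varphi$.
\item
There is a line $E_0\subset E$ in the kernel of all the $t_u$. Then
$\rk\sigma\geq4$ by lemma \ref{rang4}, whereas (\ref{rangs}) gives
$\rk\sigma=8-8+2=2$.
\end{itemize}
Both cases are impossible, and the proposition is proved.
\qed

\section{Hurwitz's problem up to nineteen squares}

Here $k$ is again any field of characteristic different from $2$.

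\subsection{Two sizes which are never admissible}

\begin{theo}
There is no formula of size $[10,11,17]$ over $k$, and there is no formula of
size $[10,13,19]$ over $k$.
\label{th_non}
\end{theo}
\pr
We may assume that $k$ is algebraically closed. By proposition
\ref{reduction}, a formula of size $[10,11,17]$ gives a skew system of type
$(11-h,h)$ with $h\leq8$, hence one of type $(3,8)$. A formula of size
$[10,13,19]$ gives a system of type $(13-h,h)$ with $h\leq9$, hence one of
type $(4,9)$. Proposition \ref{petits} excludes both.
\qed

\medskip

Over an algebraic closure, every nondegenerate quadratic form becomes a sum of
squares. So the theorem also holds for the compositions of arbitrary
nondegenerate quadratic forms of these dimensions.

\subsection{The list of admissible sizes}

We can now put the upper and lower bounds together.

\begin{theo}
Assume that $-1$ is a square in $k$. Let $r\leq s$ and $n\leq19$. Then
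$[r,s,n]$ is admissible over $k$ if and only if one of the following
conditions holds :
\begin{enumerate}
\item $r\leq9$ and $n\geq r\circ s$.
\item $r=s=10$ and $n\geq16$.
\item $10\leq r\leq s\leq12$ and $n\geq18$.
\end{enumerate}
In particular, $r*_ks=18$ whenever $10\leq r,s\leq12$ and $(r,s)\neq(10,10)$.
For $n\leq17$, the same equivalence holds without any assumption on $-1$.
\label{th_liste}
\end{theo}
\pr
Proposition \ref{connu} deals with the cases $r\leq9$ and $r=s=10$, over any
field. Let $r\geq10$ and $s\geq11$. By theorem \ref{th_non}, an admissible
size has $n\geq18$, and even $n\geq20$ if $s\geq13$. Conversely, if $-1$ is a
square, the sizes in (3) are admissible by theorem \ref{th_31}(2).
\qed

\begin{coro}
The least $n$ for which the admissibility of some size $[r,s,n]$ depends on
the field is $n=18$.
\end{coro}
\pr
There is no dependence for $n\leq17$, by the last assertion of the theorem.
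The size $[12,12,18]$ is admissible over $\C$ but not over $\R$
\cite[theorem 1.1]{zz}.
\qed

\medskip

\rek
The formulas of sizes $[10,10,16]$ and $[10,12,18]$ give skew systems of types
$(2,8)$ and $(3,9)$. So the value of $\kappa$ cannot be lowered in either part
of proposition \ref{petits}. The next case of Hurwitz's problem over $\C$ is
$(r,s)=(10,13)$, for which we only obtain $10*_\C13\geq20$.

\end{document}
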